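# Viscous shocks at cusps of all orders and the semiclassical limit of the Painlevé I hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Teodorescu and Wiegmann identified the weak solution of the Hele-Shaw problem at a (2,3)-cusp with the time-averaged semiclassical limit of a Painlevé I wave-function. We prove this correspondence for every cusp $(2,2l+1)$ and all values of the deformation parameters. We show that weak solutions exist at all times, and we list all of them. Each is the limit of a wave-function of the Painlevé I hierarchy, and the Stokes multipliers decide which one occurs. No averaging is needed. The error is $O(\hbar\log^2\hbar)$, uniformly through the cusp, through every change of genus, and up to the poles of the Painlevé function. The real weak solution is unique for $l=1$. For even $l$, the same smooth flow has at least two real continuations.

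## 1. Introduction

A viscous fluid in a Hele-Shaw cell obeys Darcy's law $\mathbf v=-\nabla p$ with harmonic pressure. When the fluid is drained and surface tension is absent, its boundary typically forms a cusp in finite time. Near a cusp $y^2\sim x^{2l+1}$ the flow is described by an evolving hyperelliptic curve of degree $2l+1$ [3].

Lee, Teodorescu and Wiegmann [2] continued the flow past the cusp by allowing the pressure to jump on moving lines, the viscous shocks. The curve must then have imaginary periods, and the real part of the generating function $\Omega$ must be positive on both sides of each shock. In [1] they treated $l=1$. A WKB analysis, made separately before and after the critical time, gave $\Omega$ as the limit of $\hbar\log\Psi$ averaged over fast oscillations. Here $\Psi$ is a wave-function of Painlevé I.

For higher cusps the genus of the curve and the shape of the shock graph are not known in advance. We give a method that needs neither, and obtain three results.

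1. The weak solutions are indexed by partitions of $l+2$ sectors at infinity. Each partition gives exactly one solution, defined for all times and Lipschitz in time (Theorem 2).
2. The self-similar flow is unique before the cusp. For every $l$ it has a real continuation with shocks. For even $l$ it also has a smooth one (Proposition 3).
3. For arbitrary Stokes multipliers and complex times, the wave-function satisfies uniform two-sided bounds (Theorem 4). For physical multipliers and a suitable normalization, they give on every disc $D$
$$\int_D\big|\hbar\log|\Psi|-\operatorname{Re}\Omega\big|\,dA\le C\hbar\log^2(1/\hbar).$$
The zeros of $\Psi$ converge to the finger and its shocks at the same rate.

We now compare these results with earlier work. The large-time asymptotics of Painlevé I are classical [5,6], and an exact WKB treatment of the degenerate curve appeared in [7]. For the hierarchy, the rigorous asymptotics we know of concern special Stokes data and curves of genus zero or one [8–11]. Where they apply, they also give the prefactor of the exponential, which we do not compute. Transseries for general solutions are constructed and tested numerically in [12].

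For curves of even degree, Bertola [13] proved existence and uniqueness of admissible Boutroux curves with prescribed connectivity, leaving odd degree aside. These curves govern non-Hermitian orthogonal polynomials [14–16], and our partitions are the analogue of the connectivity data in [13,16]. Eynard and Oukassi [17] proved that some Boutroux curve exists for prescribed behaviour at the punctures, without prescribing its connectivity.

Several of our tools are borrowed. Gupta and Wolf [18] construct quadratic differentials from infinite-energy harmonic maps to trees by exhaustion. The inequalities we use for maps to a star are those of Conti, Terracini and Verzini [19]. WKB limits are related to harmonic maps in [21]. The comparison of several linear forms in two entire functions follows an idea of Eremenko and Sodin [22]. The main new step is Lemma 5, a maximum principle that replaces all local analysis at turning points.

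## 2. Singularities and viscous shocks

### 2.1 The complex curve and weak solutions

Fix $l\ge1$. Put $N=2l+3$, $z=X^{1/2}$, $t=(T,t_1,\dots,t_l)$ and
$$\theta=(-1)^{l+1}\frac2N z^N+\sum_{k=1}^l t_kz^{2k+1}+Tz. \tag{1}$$
Here $T$ is time and the $t_k$ are the conserved deformation parameters. A prime denotes $d/dX$.

On the universal cover of $\mathbb C\setminus\{0\}$, let $S_j$ be the sector of opening $2\pi/N$ with bisector $\arg X=-\pi+\pi(2j+1)/N$. The real part of the leading term of $\theta$ has sign $(-1)^j$ in $S_j$. Let $\Lambda_j$ be the closed sector between the bisectors of $S_j$ and $S_{j+1}$. The sectors $S_0,\dots,S_{2l+2}$ fill the physical plane, and the distant part of the finger separates $S_{2l+2}$ from $S_0$.

**Definition.** For real $t$, a *weak solution* is a continuous subharmonic function $h$ on $\mathbb C$ such that

1. $h$ is harmonic where $h\ne0$;
2. $(2\partial h)^2=Q$ almost everywhere, for some polynomial $Q$;
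3. $h-\operatorname{Re}\theta\to0$ as $X\to\infty$ with $|\arg X|\le\pi$.

It is *real* if $h(\bar X)=h(X)$.

This restates the conditions of [1,2] for $h=\operatorname{Re}\Omega$, up to constant rescalings. The curve is $Y^2=-Q(X)$. The set $\Gamma=\operatorname{supp}\Delta h$ consists of the finger and the shocks; we do not require it to be connected. Condition 1 puts $\Gamma$ on the zero level, and subharmonicity makes $h$ positive on both sides of it.

### 2.2 Level lines of the generating function

**Lemma 1.** *Let $t\in\mathbb C^{l+1}$. Let $v\ge0$ be locally Lipschitz and subharmonic on $\mathbb C$, and harmonic where it is positive. Suppose that $Q=(2\partial v)^2$ is entire and $v=|\operatorname{Re}\theta|+O(1)$. Let $Z$ be the zero set of $Q$.*

*(a) $Q$ is a monic polynomial of degree $2l+1$. Near infinity, $\sqrt Q$ has a primitive that is odd in $z$,*
$$\Omega=\theta+w_0z^{-1}+O(z^{-3}), \tag{2}$$
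*and $v=|\operatorname{Re}\Omega|$ under continuation along any path avoiding $Z$. In particular, all periods of $\sqrt Q\,dX$ are imaginary.*

*(b) The set $\{v=0\}$ is a graph of analytic arcs with vertices in $Z$ and no cycles. The two sides of any arc lie in different components of $\{v>0\}$.*

*Proof.* Caccioppoli's inequality gives
$$\int_{|X|<r}|Q|\,dA=\int_{|X|<r}|\nabla v|^2dA=O(r^N),$$
so $Q$ is a polynomial. On discs of radius $c|X|$ centred far out on a bisector, $v-|\operatorname{Re}\theta|$ is bounded and harmonic. Hence $\sqrt Q=\theta'+O(1/X)$ on the bisector. The Laurent polynomial $Q-\theta'^2$ is therefore $O(X^{l-1})$, which gives (2).

Away from $Z$, use the coordinate $\xi+i\eta=\int\sqrt Q\,dX$. Then $v_\eta=0$ and $v_\xi=\pm1$ almost everywhere. So $v$ is locally a convex function of $\xi$, with a corner only where it vanishes. Thus $v=|\xi+c|$. The constant $c$ is unique, so this formula persists under continuation. One turn around infinity changes the sign of $\Omega$. Hence $v=|\operatorname{Re}\Omega+c|$ forces $c=0$.

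At a zero of $Q$ of order $m$ on $\{v=0\}$, exactly $m+2$ arcs meet. So the graph has no endpoints. It has no cycles, since $v$ would vanish inside one. Every arc therefore extends to infinity in both directions, and the extension separates the plane. ∎

### 2.3 Harmonic maps to a star

A *colouring* assigns a colour $a_j$ to each $j\in\mathbb Z/N$, with $a_j\ne a_{j+1}$. Its *star* consists of one ray $[0,\infty)$ for each colour, glued at $0$. Write $|x|$ for the distance to the centre. Put $\beta_a(x)=-|x|$ on the ray $a$, and $\beta_a(x)=|x|$ on the other rays. These functions are convex, and
$$\operatorname{dist}(x,y)=\max_a\big(\beta_a(x)-\beta_a(y)\big). \tag{3}$$

For a locally Lipschitz map $F$ into the star, put $v=|F|$ and $h_a=\beta_a\circ F$. We call $F$ *harmonic* if every $h_a$ is subharmonic and $Q=(2\partial v)^2$ is holomorphic. Then $v=\max_a h_a$ is subharmonic. Where $v>0$, both $v$ and $-v$ occur among the $h_a$, so all the $h_a$ are harmonic there.

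We use three facts.

**(A)** *The distance between two harmonic maps is subharmonic.* Near a point where one of the maps is off the centre, (3) writes the distance as a maximum of subharmonic functions. At any other point the distance is zero, and the sub-mean inequality is trivial.

**(B)** *A locally bounded family of harmonic maps is normal, and its limits are harmonic.* Caccioppoli's inequality bounds $Q$ in $L^1_{\rm loc}$, hence locally uniformly. So the maps are locally equi-Lipschitz. The identity $(2\partial v)^2=Q$ passes to the limit because gradients of convergent subharmonic functions converge in $L^1_{\rm loc}$.

**(C)** *Lipschitz boundary data on a disc are the trace of a harmonic map of finite energy.* An energy minimizer exists and is locally Lipschitz, convex functions of it are subharmonic, and its Hopf differential $Q\,dX^2$ is holomorphic [19,20].

Let $t$ range over a compact set $K\subset\mathbb C^{l+1}$, and take $R_0$ large. For $X\in\Lambda_j$ with $|X|\ge R_0$, let $F_\theta(X)$ be the point at distance $|\operatorname{Re}\theta|$ from the centre, on the ray $a_j$ if $(-1)^j\operatorname{Re}\theta\ge0$ and on the ray $a_{j+1}$ otherwise. This map is harmonic for $|X|>R_0$. Extend it linearly along radii to $|X|\le R_0$.

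Define $F_\Omega$ in the same way from $\Omega$. For this map, in $\Lambda_j$,
$$h_{a_j}=-(-1)^j\operatorname{Re}\Omega,\qquad h_{a_{j+1}}=(-1)^j\operatorname{Re}\Omega,\qquad h_a=|\operatorname{Re}\Omega|\ \text{ for all other }a. \tag{4}$$

**Theorem 1.** *For every colouring and every $t\in\mathbb C^{l+1}$ there is exactly one harmonic map $F$ on $\mathbb C$ at bounded distance from $F_\theta$. For $t\in K$ it equals $F_\Omega$ outside a fixed disc. The coefficients of $Q$, and the map $F$ on any compact set, are Lipschitz in $t\in K$.*

*Proof. A priori bound.* Take $t_n\in K$ and $R_n\to\infty$. Let $F_n$ be given by (C) on $|X|<R_n$, with boundary values $F_{\theta_n}$. We also allow $R_n=\infty$, in which case $F_n$ is any harmonic map at bounded distance from $F_{\theta_n}$. Put $d_n=\operatorname{dist}(F_n,F_{\theta_n})$ and $m_n=\sup d_n$. We claim that $m_n$ is bounded.

By (A), $d_n$ is subharmonic for $R_0<|X|<R_n$. It either has zero trace on the outer circle or is bounded at infinity. Hence $m_n$ is attained in $|X|\le R_0$. Also, the circular means of $d_n$ are convex in $\log r$, and therefore nonincreasing, for $r>R_0$.

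Suppose $m_n\to\infty$. By (B), a subsequence of $F_n/m_n$ converges to a harmonic map with $v\le1$ everywhere and $v=1$ somewhere. This map is constant, with its value on some ray $a$. On any fixed disc and for large $n$, we then have
$$d_n=|F_n|+\beta_a\circ F_{\theta_n},$$
and $|F_n|$ is harmonic there.

Since $N$ is odd, the colour $a$ occupies fewer than half of the sectors. So the circular mean of $\beta_a\circ F_{\theta_n}$ grows like a positive multiple of $r^{N/2}$, uniformly in $n$. This contradicts the monotonicity of the means.

*Existence and uniqueness.* The bound and (B) give a limit map $F$. Lemma 1 applies to $|F|$. The case $R_n=\infty$ of the bound shows that $Q$ is bounded for $t\in K$. After enlarging $R_0$, we therefore have $F=F_\Omega$ and $Q\ne0$ on $|X|\ge R_0$ for all $t\in K$. By (2), the distance between two solutions tends to zero at infinity. By (A) it vanishes.

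*Dependence on $t$.* Let $d$ be the distance between the solutions for $t$ and $\tilde t$, and put $r_0=\sqrt{R_0}$. For $|z|\ge r_0$ we have $d=|\operatorname{Re}(\Omega-\tilde\Omega)|$. The function $G=\Omega-\tilde\Omega-\theta+\tilde\theta$ is holomorphic there and vanishes at infinity.

Put $A=\max_{|z|=r_0}|\operatorname{Re}G|$. The Borel–Carathéodory inequality gives $|G|\le A/2$ on $|z|\ge8r_0$. By (A),
$$A\le C|t-\tilde t|+\max_{|z|=8r_0}d\le C'|t-\tilde t|+A/2.$$
So $A=O(|t-\tilde t|)$. This bounds $d$ and $Q-\tilde Q$ on large circles, and hence inside them. ∎

### 2.4 All weak solutions

Call a partition $\sigma$ of $\{0,2,\dots,2l+2\}$ *admissible* if $0$ and $2l+2$ lie in different blocks. Colour the even sectors by their blocks, and give $S_1,S_3,\dots,S_{2l+1}$ one further colour $*$. Let $h^\sigma=h_*$ be the function supplied by Theorem 1. Write $\sigma_0$ for the partition into single elements.

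**Theorem 2.** *For real $t$, the weak solutions are exactly the functions $h^\sigma$ with $\sigma$ admissible. The solution $h^{\sigma_0}$ is real, and for $l=1$ it is the only real one.*

*For fixed $\sigma$ and $t_1,\dots,t_l$, Darcy's law holds at almost every $T$: the pressure $p=-\partial_Th^\sigma$ is harmonic off $\Gamma\cup Z$, and $p=-\operatorname{Re}X^{1/2}+O(|X|^{-1/2})$ at the drain.*

*Proof.* Conditions 1 and 2 hold for $h^\sigma$ by construction. Condition 3 follows from (2) and (4). Near $\arg X=\pm\pi$ we use that $\operatorname{Re}\theta\ge0$ there for real $t$ and large $|X|$.

Conversely, let $h$ be a weak solution, and apply Lemma 1 to $|h|$. Outside a disc, $\{h\ne0\}$ consists of $N$ regions, one for each sector, and $h$ is positive in the even ones. Every component of $\{h>0\}$ is unbounded by the maximum principle. These components therefore define a partition $\sigma$, which is admissible by Lemma 1(b).

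Map each component to its own ray and $\{h<0\}$ to the ray $*$, at distance $|h|$ from the centre. The two sides of each arc get different colours. Indeed, two positive sides are in different components, and two negative sides would violate subharmonicity. So every $h_a$ is subharmonic off $Z$, and everywhere by continuity. Theorem 1 gives $h=h^\sigma$.

If $\sigma$ is symmetric under $j\mapsto2l+2-j$, uniqueness makes $h^\sigma$ real. A real $h$ has a symmetric partition into components. For $l=1$ the only symmetric admissible partition is $\sigma_0$.

Finally, $Q$ is Lipschitz in $T$, so it is differentiable at almost every $T$. At such a time, every continuation of $\Omega$ along a path avoiding $Z$ is differentiable in $T$. Near a point off $\Gamma\cup Z$ we have $h=\pm\operatorname{Re}\Omega$, and by continuity the sign is the same at nearby times. So $p$ is harmonic there. Its behaviour at the drain follows from $\partial_T\Omega=z+O(1/z)$. ∎

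Different partitions can give the same solution. This happens before the cusp, as we show next.

### 2.5 Before and beyond the cusp

**Proposition 3.** *Let $t_1=\dots=t_l=0$.*

*(a) For $T\le0$ there is exactly one weak solution. It has no shocks: $\Gamma$ is a half-line $(-\infty,e]$.*

*(b) For $T>0$ the real solution $h^{\sigma_0}$ has shocks, for every $l$.*

*(c) For even $l$, let $\sigma_1$ have two blocks, the even sectors below the real axis and those above it. Then $h^{\sigma_1}$ is real and has no shocks at any time.*

*Proof.* Suppose $\Gamma=(-\infty,e]$. Then $2\partial h$ is holomorphic off $\Gamma$ and changes sign across it. So $\Omega'=(-1)^{l+1}M(X)\sqrt{X-e}$ for a polynomial $M$. Matching with (1) gives the degenerate curve of [3]:
$$M=\sum_{k=0}^l b_ke^kX^{l-k},\qquad T=-2b_{l+1}(-e)^{l+1},\qquad b_k=4^{-k}\binom{2k}{k}. \tag{5}$$
Conversely, suppose (5) holds and $(-1)^lM>0$ on $(-\infty,e]$. Then $\operatorname{Re}\int_e^X\Omega'\,dX$ is positive on both sides of this half-line, and it is a weak solution.

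For such a solution,
$$N\Omega=2X\Omega'+2(l+1)T\sqrt{X-e}.$$
Indeed, the difference of the two sides is a polynomial times $\sqrt{X-e}$, and it vanishes at infinity. Since $\operatorname{Re}\sqrt{X-e}>0$ off the cut, *$h$ has the sign of $T$ at every zero of $M$.*

The function $\Omega$ maps each component of $\{h>0\}$ properly onto the right half-plane. The degree of this map is the number of even sectors in the component. It equals one exactly when the component contains no zero of $M$.

For $T<0$, take the root $e<0$ of (5). All terms of $M$ have sign $(-1)^l$ on the cut, so we get a weak solution. Each component of $\{h>0\}$ contains a single sector. The finger is the only arc with two positive sides. Hence every admissible $\sigma$ gives different colours across every arc, and $h=h^\sigma$ for all $\sigma$. This proves (a), with $T=0$ following by continuity.

For $T>0$ and odd $l$, (5) has no real root $e$, which gives (b).

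For $T>0$ and even $l$, it has one real root $e>0$. The polynomial $\sum_{k\le l}b_ks^k$ is positive for $s\ge0$. For $s<0$ it exceeds $(1-s)^{-1/2}$ by Taylor's formula. So $M>0$ on $\mathbb R$, and we get a weak solution. It is negative on $(e,\infty)$, so no component of $\{h>0\}$ meets both half-planes. Thus it equals $h^{\sigma_1}$, which proves (c).

The zeros of $M$ now lie in $\{h>0\}$, so some component contains two sectors. This is impossible for $h^{\sigma_0}$, which proves (b) for even $l$. ∎

Smooth continuation through $(2,4k+1)$-cusps goes back to Howison [4]. Proposition 3 shows that a solution with shocks has the same past, so the weak formulation alone does not determine the flow.

## 3. Hele-Shaw flow and the Painlevé I hierarchy

### 3.1 The linear problem

The $l$-th equation of the hierarchy is the compatibility condition of
$$\hbar^2\partial_T^2\psi=(X+2u)\psi,\qquad \partial_X\psi=(-1)^{l+1}\big(P\,\partial_T\psi-\tfrac12(\partial_TP)\,\psi\big),$$
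where $P$ is monic of degree $l$ in $X$. For $l=1$ and $t_1=0$, we have $P=X-u$ and $\hbar^2u_{TT}=6u^2+2T$.

We recall the standard isomonodromic description [6,10,23]. *Stokes data* are vectors $\varepsilon_j\in\mathbb C^2$, independent of $t$ and $\hbar$, such that $\varepsilon_0,\varepsilon_1$ is a basis and
$$\varepsilon_{j+1}=\varepsilon_{j-1}+s_j\varepsilon_j,\qquad \varepsilon_{j+N}=-i\varepsilon_j. \tag{6}$$
The $s_j$ are the Stokes multipliers. Away from the poles of $u$, the linear problem has entire solutions $\psi_j$ that obey the relations (6). In $\Lambda_{j-1}\cup\Lambda_j$ they satisfy
$$\psi_j=X^{-1/4}\exp\Big(-\frac{(-1)^j}{\hbar}\big(\theta+wz^{-1}\big)\Big)\big(1+O(z^{-2})\big),\qquad \partial_Tw=u. \tag{7}$$

We need less than this. By a *wave-function* we mean any nonzero linear map $\varepsilon\mapsto\psi_\varepsilon$ from $\mathbb C^2$ to entire functions such that, with $\psi_j=\psi_{\varepsilon_j}$,
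$$X^{1/4}\psi_j\,e^{(-1)^j\theta/\hbar}\ \text{ is bounded as }X\to\infty\text{ in }\Lambda_{j-1}\cup\Lambda_j. \tag{8}$$
No uniformity in $t$ or $\hbar$ is assumed. For any wave-function put
$$P=(-1)^{l+1}\frac\hbar2\,(\psi_0\psi_1'-\psi_0'\psi_1). \tag{9}$$
For the solutions (7), this is the polynomial in the linear problem.

A wave-function exists for all Stokes data and all $t,\hbar$, including poles. To see this, note that near infinity (6) is a Riemann–Hilbert problem with exponentially small jumps. It has two solutions for large $|X|$, with prefactors of order $X^{-1/4}$ and $X^{1/4}$. Their values on $\varepsilon_0,\varepsilon_1$ form the rows of a matrix $\Phi$, whose determinant has a nonzero limit at infinity. Birkhoff's theorem gives
$$\Phi=\Phi_-\operatorname{diag}(X^k,X^{-k})\,\Phi_+,\qquad k\ge0,$$
with $\Phi_+$ entire and invertible, and $\Phi_-$ holomorphic and invertible at infinity. If $k=0$, normalize $\Phi_-(\infty)=I$. The first row of $\Phi_+$ then satisfies (8).

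### 3.2 Physical wave-functions

As in [1], the Stokes data are *physical* if one function $\Psi$ has the asymptote $X^{-1/4}e^{\theta/\hbar}$ throughout $|\arg X|<\pi$. This means $\Psi=\psi_1=\psi_3=\dots=\psi_{2l+1}$. Solving (6) gives
$$\varepsilon_{2k}=\varepsilon_0-i\gamma_k\varepsilon_1,\qquad \gamma_0=0,\quad\gamma_{l+1}=1, \tag{10}$$
with $\gamma_1,\dots,\gamma_l$ free.

Put $2k$ and $2k'$ in the same block when $\gamma_k=\gamma_{k'}$. This defines an admissible partition $\sigma(\gamma)$. Every admissible partition arises in this way, and generic data give $\sigma_0$.

### 3.3 The semiclassical limit

For arbitrary Stokes data, colour $S_j$ by the line $a_j=\mathbb C\varepsilon_j$. Neighbouring colours differ by (6). Let $F$ be the map of Theorem 1, and write $h_j=h_{a_j}$. Put
$$L=\log^2(1/\hbar),$$
and let $\|P\|$ be the largest modulus of a coefficient of $P$.

**Theorem 4.** *Fix Stokes data, a compact set $K\subset\mathbb C^{l+1}$ and a disc $D$. There are $C,\hbar_0>0$ such that the following holds for all $t\in K$, all $0<\hbar<\hbar_0$ and every wave-function.*

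*The function $P$ is a nonzero polynomial of degree at most $l$. Multiply the wave-function by a constant so that $\|P\|=1$. Then for all $j$ and all $X\in D$,*
$$|P(X)|\,e^{-CL}\le\big(|\psi_j|+\hbar|\psi_j'|\big)\,e^{-h_j/\hbar}\le e^{CL}, \tag{11}$$
*and*
$$\int_D\big|\hbar\log|\psi_j|-h_j\big|\,dA\le C\hbar L. \tag{12}$$

The upper bound in (11) is optimal up to one logarithm. At $t=0$, wave-functions scale as $\lambda\psi(\hbar^{-2/N}X)$, and $\|P\|=1$ forces $|\lambda|\ge c\hbar^{-1/(2N)}$. So $L$ cannot be replaced by $o(\log(1/\hbar))$.

## 4. Semiclassical analysis

In this section $C$ and $c$ denote positive constants that do not depend on $t\in K$, on $\hbar$ or on the wave-function. Choose a nonzero vector on each line $a$, and write $\psi_a$ for the corresponding function. Any two different lines span $\mathbb C^2$. So there is $B\ge1$ such that
$$|\psi_a|\le B\max(|\psi_{a'}|,|\psi_{a''}|)\qquad\text{whenever }a'\ne a''. \tag{13}$$

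### 4.1 A maximum principle

The function $\log|\psi_a|-h_a/\hbar$ fails to be subharmonic only on arcs that separate two other colours. On such an arc, (13) controls $\psi_a$ by those two colours. We introduce weights that keep $a$ from attaining the maximum there.

**Lemma 5.** *Fix $R_1$. If $|\psi_a|\le e^{h_a/\hbar}$ on $|X|=R_1$ for all $a$, then $|\psi_a|\le e^{h_a/\hbar+CL}$ in $|X|\le R_1$ for all $a$.*

*Proof.* Put $\delta(X)=\operatorname{dist}(X,Z)$ and $\delta_\hbar=\max(\delta,\hbar)$. Let $\Gamma_a$ be the union of the arcs of $\{v=0\}\setminus Z$ that have the colour $a$ on neither side. Then $h_a$ is harmonic off $\Gamma_a\cup Z$.

*Separation of arcs.* Let $X_0\notin Z$ lie on an arc. Within distance $\delta(X_0)/2$ of $X_0$ we have $|Q'/Q|\le2(2l+1)/\delta(X_0)$. So there is $c_0\in(0,1/8)$, depending only on $l$, such that $\sqrt{Q/Q(X_0)}$ is within $1/10$ of $1$ on the disc of radius $4c_0\delta(X_0)$.

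The coordinate $\xi+i\eta=\int_{X_0}^X\sqrt Q\,dX$ is univalent on this disc. Its image contains a square centred at $0$ that covers the image of the disc of radius $c_0\delta(X_0)$. On the square, $v=|\xi|$ and each half has one colour. Hence, if $a$ is one of the two colours at $X_0$, the disc of radius $c_0\delta(X_0)$ misses $\Gamma_a$.

*Weights.* Take a Whitney partition of unity $\{\chi_i\}$ subordinate to discs $B_i$ with centres $X_i$ and radii $c_0\delta_\hbar(X_i)/4$. It can be chosen with bounded overlap and $|\Delta\chi_i|\le C\delta_\hbar^{-2}$ [24, §1.4]. Fix $\kappa>\log B$ and set
$$\kappa_a=\kappa\sum_{i:\,B_i\cap\Gamma_a\ne\emptyset}\chi_i.$$
Then $0\le\kappa_a\le\kappa$ and $|\Delta\kappa_a|\le C_1\delta_\hbar^{-2}$. At a point of an arc with $\delta\ge\hbar$, we have $\kappa_a=0$ for the two adjacent colours and $\kappa_a=\kappa$ for all others.

*Correction term.* Let $U\ge0$ be the Green potential in $|X|<R_1$ with
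$$-\Delta U=C_1\delta_\hbar^{-2}+\hbar^{-1}\mathbf 1_{\{\delta<2\hbar\}}\sum_a\Delta h_a.$$
Since $Z$ has at most $2l+1$ points, the first term has mass $O(\log(1/\hbar))$. Its density is $O(\hbar^{-2})$. Splitting the Green integral at distance $\hbar$ shows that its potential is $O(L)$.

The $h_a$ are uniformly Lipschitz. So the second term has mass $O(\min(r/\hbar,1))$ on any disc of radius $r$, and its potential is $O(\log(1/\hbar))$. Thus $U\le CL$.

*Subharmonicity.* Put
$$W_a=\log|\psi_a|-h_a/\hbar-\kappa_a-U,\qquad W=\max_aW_a.$$
Take $X_0$ with $W(X_0)>-\infty$, and a colour $a$ that attains the maximum at $X_0$. If $\delta(X_0)<2\hbar$, or if $X_0\notin\Gamma_a$, then $W_a$ is subharmonic near $X_0$ by the choice of $U$. So $W$ satisfies the sub-mean inequality at $X_0$.

In the remaining case, $\delta(X_0)\ge2\hbar$ and $X_0$ lies on an arc between two colours $a',a''$ different from $a$. All the functions $h$ vanish at $X_0$, while $\kappa_a=\kappa$ and $\kappa_{a'}=\kappa_{a''}=0$. By (13), $W_a<\max(W_{a'},W_{a''})$ at $X_0$. This contradicts the choice of $a$.

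So $W$ is subharmonic. It is at most $0$ on the boundary, and hence inside. ∎

### 4.2 The wave-function near infinity

Take $R_0=r_0^2$ so large that (4) holds for $|X|\ge R_0$, and that $(-1)^j\operatorname{Re}\Omega\ge c|z|$ there in the central half of each $S_j$. Put $R_1=4R_0$ and
$$f_j=X^{1/4}\psi_j\,e^{(-1)^j\Omega/\hbar}.$$
By (6), $f_{j+N}(e^{i\pi}z)=f_j(z)$.

Let $m$ be the supremum of $|f_j|$ over all $j$ and all $X\in\Lambda_{j-1}\cup\Lambda_j$ with $|X|\ge R_1$. By (2) and (8), $0<m<\infty$. For now, normalize so that $m=1$.

From (4) and (13) we get $|\psi_a|\le C|X|^{-1/4}e^{h_a/\hbar}$ for $|X|\ge R_1$. Lemma 5 then gives
$$|\psi_a|\le(1+|X|)^{-1/4}e^{h_a/\hbar+CL}\qquad\text{on }\mathbb C. \tag{14}$$
In particular, $|f_j|\le e^{CL}$ in $\Lambda_{j-1}\cup\Lambda_j$ for $|z|\ge r_0$.

The sectors $\Lambda_{j-1}\cup\Lambda_j$ with $j$ odd tile the $z$-plane. For even $j$, in the central half of $S_j$,
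$$f_{j+1}-f_{j-1}=s_je^{-2\Omega/\hbar}f_j=O(e^{-c|z|/\hbar}).$$
Join the $f_j$ with $j$ odd by an angular partition of unity whose transitions lie in these central halves. The $\bar\partial$-derivative of the result is $O(e^{-c|z|/\hbar})$. Subtracting the Cauchy transform of this derivative gives a bounded holomorphic function $g$ on $|z|>r_0$, with
$$f_j(z)=g\big((-1)^{j+1}z\big)+O(e^{-c/\hbar}/|z|). \tag{15}$$

This holds for every $j$, in a sector slightly wider than $\Lambda_{j-1}\cup\Lambda_j$. It may therefore be differentiated in $\Lambda_{j-1}\cup\Lambda_j$ for $|z|\ge2r_0$. Moreover $|g|\le e^{CL}$. Since $m=1$, we have $|g|\ge1/2$ at some point with $|z|\ge2r_0$.

**Lemma 6.** *Let $g$ be holomorphic in $|z|>r_0$ with $|g|\le e^A$, where $A\ge1$. Suppose $|g|\ge1/2$ somewhere in $|z|\ge2r_0$. For every $\varrho\ge2r_0$ there is $r\in[\varrho,2\varrho]$ such that, on $|z|=r$,*
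$$|g|\ge e^{-C_\varrho A},\qquad |g'/g|\le C_\varrho A^2.$$

*Proof.* Use the variable $\zeta=r_0/z$. By Jensen's formula, $g$ has $O(A)$ zeros $\zeta_k$ in $|\zeta|\le3/4$. The quotient $g/\prod(\zeta-\zeta_k)$ has no zeros there. Its modulus is at most $e^{CA}$, and it is at least $e^{-CA}$ at a point of $|\zeta|\le1/2$. By Harnack's inequality, its log-modulus and its logarithmic derivative are $O(A)$ on $|\zeta|\le1/2$.

Averaging over $s\in[r_0/2\varrho,\,r_0/\varrho]$ gives a radius with
$$\sum_k\log\frac1{\big|s-|\zeta_k|\big|}\le C_\varrho A,\qquad \min_k\big|s-|\zeta_k|\big|\ge\frac{c_\varrho}A.$$
Take $r=r_0/s$. ∎

### 4.3 The Wronskian and the proof of Theorem 4

We have $|\nabla h_a|\le C(1+|X|)^{l+1/2}$. Apply Cauchy's estimate to (14) on discs of radius $\hbar(1+|X|)^{-l-1/2}$. This gives
$$\hbar|\psi_a'|\le(1+|X|)^{l+1/4}e^{h_a/\hbar+CL}. \tag{16}$$

For every point $X$ and colour $a$ there is a colour $a'\ne a$ with $h_a(X)+h_{a'}(X)=0$. Also, $\hbar(\psi_a\psi_{a'}'-\psi_a'\psi_{a'})$ is a fixed nonzero multiple of $P$. Using (14) and (16) for both colours, we get $|P|\le e^{CL}(1+|X|)^l$. So $P$ is a polynomial of degree at most $l$, and $\|P\|\le e^{CL}$.

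For a lower bound, take the circle of Lemma 6. By (6), the pair $(\psi_0,\psi_1)$ in (9) can be replaced by any consecutive pair, written with the even index first. Substituting (15) gives, on the whole circle,
$$P(z^2)=(-1)^{l+1}z^{-1}\Omega'\,g(z)g(-z)\big(1+O(\hbar L^2)\big). \tag{17}$$
Hence $\|P\|\ge e^{-CL}$.

Passing from $m=1$ to $\|P\|=1$ therefore changes the wave-function by a factor $e^{O(L)}$. So (14) and (16) remain valid, and they give the upper bound in (11). Using that bound for $a'$ alone gives
$$|P|\le\big(|\psi_a|+\hbar|\psi_a'|\big)\,e^{-h_a/\hbar+CL}\qquad\text{on }D,$$
which is the lower bound.

To prove (12), fix $X_0$ in a slightly larger disc and put $q=\log|\psi_j|-h_j(X_0)/\hbar$. This function is subharmonic, and it is at most $CL$ on $|X-X_0|<2\hbar$. By (11) and Cauchy's estimate, its supremum on $|X-X_0|\le\hbar$ is at least $\log|P(X_0)|-CL$.

For a nonpositive subharmonic function on a disc, the mean of its modulus over the concentric disc of half the radius is at most a constant times the modulus of its supremum there. So the mean of $|q|$ over $|X-X_0|\le\hbar$ is at most $C\big(L+\big|\log|P(X_0)|\big|\big)$. The function $h_j/\hbar$ varies by $O(1)$ on this small disc.

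Now integrate over $X_0$. The integral of $\big|\log|P|\big|$ over a fixed disc is bounded when $\|P\|=1$ and $\deg P\le l$. This gives (12). ∎

## 5. The wave-function and the flow

### 5.1 Zeros and shocks

**Corollary 7.** *Take physical Stokes data (10) and real $t\in K$, and normalize so that $\|P\|=1$. Then*
$$\big\|\hbar\log|\Psi|-h^{\sigma(\gamma)}\big\|_{L^1(D)}\le C\hbar L.$$
*For every $\varphi\in C_c^2(D)$, the zeros $X_n$ of $\Psi$ satisfy*
$$\Big|\pi\hbar\sum_n\varphi(X_n)-\int_\Gamma\varphi\,|Y|\,|dX|\Big|\le C\hbar L\,\|\Delta\varphi\|_\infty.$$
*Every weak solution arises in this way.*

*Proof.* The first bound is (12) with $j=1$. For the second, integrate against $\Delta\varphi$. We have $\Delta\log|\Psi|=2\pi\sum_n\delta_{X_n}$, and $\Delta h=2|Y|\,|dX|$ on $\Gamma$ by Lemma 1. The last assertion follows from Theorem 2 and Sections 3.1 and 3.2. ∎

Because the bound is uniform in $T$, the quantity $-\hbar\,\partial_T\log|\Psi|$ converges to the pressure as a distribution in $(X,T)$. A fixed compact set disjoint from $\Gamma$ contains only $O(L)$ zeros.

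For $l=1$, the reality condition of [1] reads $\operatorname{Re}\gamma_1=1/2$. Thus $\gamma_1\ne0,1$, and every real physical solution gives the partition $\sigma_0$. This proves the observation in [1] that the flow does not depend on the remaining monodromy parameter.

For even $l$ this independence fails. Generic data produce the shocks of Proposition 3(b). The data $\gamma_k=0$ for $k\le l/2$ and $\gamma_k=1$ for $k>l/2$ produce the smooth continuation. These are the data of the pole-free solutions of [10].

### 5.2 Averages of the Painlevé function

The next statement justifies time averaging of $u$ in any genus. For $l=1$, its hypothesis says only that $u$ is bounded at the time considered.

**Corollary 8.** *Take any Stokes data, and let $t\in K$ not be a pole of $u$. Suppose the monic polynomial $P$ of the linear problem has $\|P\|\le B_0$. Then the coefficients in (7) and (2) satisfy*
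$$|w-w_0|\le C\hbar L,$$
*where $C$ also depends on $B_0$. Hence, between any two such times and along any path avoiding poles,*
$$\int_{T_1}^{T_2}u\,dT=w_0(T_2)-w_0(T_1)+O(\hbar L).$$

*Proof.* Keep the normalization (7). Section 4.3 gives $\|P\|/m^2\ge e^{-CL}$, so $m\le e^{CL}$. Thus (15) holds with $|g|\le e^{CL}$ and $g(\infty)=1$.

Apply Lemma 6 with $\varrho^2$ larger than the moduli of all roots of $P$. The function $zP(z^2)/\Omega'$ is holomorphic and nonzero on $|z|\ge r$, including infinity. By (17), $g(z)g(-z)$ has winding number zero on $|z|=r$. So $g$ has no zeros in $|z|\ge r$.

There $\log g$ is holomorphic, vanishes at infinity, and has real part at most $CL$. Its coefficient of $1/z$ is therefore $O(L)$. By (15), this coefficient equals $(w-w_0)/\hbar+O(e^{-c/\hbar})$. The last formula follows from $\partial_Tw=u$. ∎

## 6. Discussion and conclusions

At a cusp of any order, the weak solutions of the Hele-Shaw problem are exactly the semiclassical limits of physical wave-functions of the Painlevé I hierarchy. The limit retains one piece of the monodromy data: which sectors share a recessive solution. For a real flow at the (2,3)-cusp this leaves no choice. At the $(2,4k+1)$-cusps it decides whether shocks form.

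The estimates do not depend on the distances between turning points. They therefore hold while shocks are born, branch or merge.

Our results concern the local model of the finger, as in [1], and do not construct the flow in a finite cell. We have not determined the genus or the number of branches of $h^{\sigma_0}$ for $l\ge2$. It also remains open whether $\log^2(1/\hbar)$ in Theorem 4 can be replaced by $\log(1/\hbar)$.
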